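\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\I}{\sqsubset}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Commuting ultrafilters whose product is not an ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved from GCH that if two ultrafilters commute in the tensor product, then their Cartesian product is an ultrafilter, and he conjectured that GCH is not needed. We force a counterexample from three measurable cardinals. The existence of a countably complete counterexample is equiconsistent with four measurable cardinals. We also weaken GCH in Goldberg's theorem to the bound $2^\theta<\theta^{+\kappa}$, where $\kappa$ is the least measurable cardinal, together with a condition at strong limit cardinals, and we show that this bound is sharp. Finally, it is consistent that mutually internal ultrafilters fail to commute.
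\end{abstract}

\section{Introduction}
A pair of ultrafilters determines three natural filters on the product of the underlying sets. One is generated by rectangles, and the other two come from iterating the associated quantifiers in either order. Write $\forall^Ux\,\varphi(x)$ for $\{x:\varphi(x)\}\in U$.

\begin{defn}
Let $U$ and $W$ be ultrafilters on $X$ and $Y$. Their \emph{Cartesian product} $U\times W$ is the filter generated by the sets $A\times B$ with $A\in U$ and $B\in W$. Their \emph{tensor products} are the ultrafilters
\begin{align*}
U\ltimes W&=\{R\subseteq X\times Y:\forall^Ux\,\forall^Wy\ (x,y)\in R\},\\
U\rtimes W&=\{R\subseteq X\times Y:\forall^Wy\,\forall^Ux\ (x,y)\in R\}.
\end{align*}
We say that $U$ and $W$ \emph{commute} if $U\ltimes W=U\rtimes W$.
\end{defn}

Both tensor products extend $U\times W$. So if $U\times W$ is an ultrafilter, a situation first studied by Blass \cite{Blass}, then $U$ and $W$ commute. The main conjecture of \cite{G} is the converse.

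\begin{conj}[Goldberg]\label{conj}
If $U$ and $W$ commute, then $U\times W$ is an ultrafilter.
\end{conj}

Goldberg also considers a weaker relationship between $U$ and $W$. We define it in the form given by \cite[Lemmas 3.5 and 3.6]{G} and \L o\'s's theorem.

\begin{defn}
The \emph{internal relation} $U\I W$ holds if there are ultrafilters $\langle U_y:y\in Y\rangle$ on $X$ such that for all $R\subseteq X\times Y$,
\[\forall^Ux\,\forall^Wy\ (x,y)\in R\iff\forall^Wy\,\forall^{U_y}x\ (x,y)\in R.\]
We call $U$ and $W$ \emph{mutually internal} if $U\I W$ and $W\I U$.
\end{defn}

Thus, in ZFC,
\[U\times W\text{ is an ultrafilter}\implies U,W\text{ commute}\implies U,W\text{ are mutually internal}.\]
Goldberg \cite{G} reverses both implications under GCH. For countably complete ultrafilters they also reverse under the Ultrapower Axiom. Recently Engstr\"om \cite{Eng} studied an analogue of Conjecture \ref{conj} for filters and showed that its failure is equiconsistent with a measurable cardinal. The filters in his counterexample are not ultrafilters.

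We show that neither implication can be reversed in ZFC, granted the consistency of three measurable cardinals.

\begin{thm}\label{main}
If there are three measurable cardinals, then some forcing extension contains ultrafilters $U$, $U'$ and $W$ such that:
\begin{enumerate}
\item[(1)] $U$ and $W$ commute, but $U\times W$ is not an ultrafilter;
\item[(2)] $U'$ and $W$ are mutually internal, but they do not commute.
\end{enumerate}
If there are four measurable cardinals, then $U$, $U'$ and $W$ can be taken countably complete.
\end{thm}

For countably complete ultrafilters the large cardinal hypothesis is exact.

\begin{thm}\label{equi}
The following are equiconsistent over ZFC:
\begin{enumerate}
\item[(1)] There are four measurable cardinals.
\item[(2)] Conjecture \ref{conj} fails for a pair of countably complete ultrafilters.
\item[(3)] Two countably complete ultrafilters are mutually internal and do not commute.
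\end{enumerate}
\end{thm}

Since some hypothesis is needed in Goldberg's theorem, one can ask how much of GCH it requires. If there is no measurable cardinal, nonprincipal ultrafilters never commute and the conjecture is trivial. Otherwise we have the following.

\begin{thm}\label{positive}
Let $\kappa$ be the least measurable cardinal. Suppose that $2^\theta<\theta^{+\kappa}$ for all cardinals $\theta\geq\kappa$, and that $2^\theta<\theta^{+\omega}$ for all strong limit cardinals $\theta\geq\kappa$. Then Conjecture \ref{conj} holds.
\end{thm}

By K\"onig's theorem, the least value of $2^\theta$ that violates the first bound is $\theta^{+\kappa+1}$. This value already permits a counterexample.

\begin{thm}\label{sharp}
Assume GCH. Let $\kappa$ be the least measurable cardinal, and suppose there are $\kappa$ many measurable cardinals above it. Then there is a forcing extension in which $\kappa$ is still the least measurable cardinal, Conjecture \ref{conj} fails, $2^\theta=\theta^{+\kappa+1}$ for $\kappa^+\leq\theta<\kappa^{+\kappa}$, and $2^\theta=\theta^+$ for all other infinite $\theta$.
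\end{thm}

We do not know whether the clause about strong limits can be dropped from Theorem \ref{positive}, or whether the failure of Conjecture \ref{conj} for arbitrary ultrafilters requires three measurable cardinals.

The counterexample starts from normal measures on cardinals $\lambda<\mu$ above a measurable $\kappa$. Adding Cohen subsets of $\kappa^+$ produces a subset of $\lambda\times\mu$ that no product of uniform ultrafilters can measure. The two measures then have only generic extensions, and we average these along small ultrafilters to get $U$ and $W$. Such averaging is the standard source of indecomposable ultrafilters. It goes back to Sheard \cite{Sheard} and Ben-David and Magidor \cite{BM}; see also \cite{LRZ}, and the construction of Gitik used in \cite{BG}. Woodin's construction of generics over an ultrapower, presented in \cite{BenG}, is related as well. The new ingredient is a reduced power of Cohen forcing whose generic supplies the data for both averages, in such a way that they commute.

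\section{Preliminaries}
\subsection{Commuting ultrapowers}
If $U$ commutes with $W$, then it commutes with every pushforward of $W$. A $\kappa$-complete ultrafilter commutes with every ultrafilter on a set of size less than $\kappa$. We also use the following lemma; see \cite[Theorem 2.13]{G}.

\begin{lma}[Kunen]\label{kunen}
Let $i:V\to M$ and $k:V\to M'$ be the ultrapowers by normal measures on distinct cardinals $\lambda$ and $\mu$. Then $i(k)=k\res M$ and $k(i)=i\res M'$.
\end{lma}

In particular $i\circ k=k\circ i$. Also $i(\mu)=\mu$ and $k(\lambda)=\lambda$. If $\Theta$ is an ordinal fixed by both embeddings, then $i$ fixes the function $k\res\Theta$ and $k$ fixes the function $i\res\Theta$.

\subsection{Indecomposable ultrafilters}
Let $U$ be an ultrafilter on $X$. The \emph{size} of a function $f$ on $X$ is the least cardinality of a set $f[A]$ with $A\in U$. The \emph{spectrum} $S(U)$ is the set of infinite sizes of functions on $X$. Thus $U$ is $(\nu,\eta)$-indecomposable in the sense of \cite{G} exactly when $S(U)$ misses the interval $[\nu,\eta]$. The spectrum is closed under taking cofinalities. If $U$ is nonprincipal, then $\min S(U)$ is the completeness of $U$, which is $\omega$ or measurable.

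We call $U$ \emph{$(\nu,\eta)$-regular} if there are sets $s_x\subseteq\eta$ of cardinality less than $\nu$ such that $\forall^Ux\ \xi\in s_x$ for each $\xi<\eta$. In that case $S(U)$ contains all regular cardinals in $[\nu,\eta]$.

\begin{fact}\label{facts}
Let $U$ and $W$ be ultrafilters. Below, $\theta$ and $\nu$ are infinite cardinals.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 2.14]{G})} If $U\times W$ is not an ultrafilter, then for some $\theta$ both spectra meet $[\theta,2^\theta]$.
\item[(b)] \textup{(\cite[Theorem 2.15]{G})} If $U$ and $W$ commute, then for every $\theta$ one of the spectra misses $\{\theta,\theta^+\}$.
\item[(c)] \textup{(\cite[Theorem 3.8]{G})} If $U$ and $W$ are mutually internal, their spectra are disjoint.
\item[(d)] \textup{(\cite{KP}; see \cite[Lemma 2.20]{G})} If $\theta^+\in S(U)$, then $\cf(\theta)\in S(U)$ or $U$ is $(\nu,\theta^+)$-regular for some $\nu<\theta$. In particular, if $\theta$ is regular, then $\theta\in S(U)$.
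\item[(e)] \textup{(\cite{Silver}; see \cite[Theorem 3.25]{G})} If $\nu$ is regular and $S(W)$ misses $[\nu,2^\nu]$, then there is a function $d$ into a cardinal less than $\nu$ such that every function of size less than $\nu$ agrees $W$-almost everywhere with one of the form $g\circ d$.
\end{enumerate}
\end{fact}

\begin{lma}\label{gap}
If $U$ is $\delta$-complete, where $\delta\geq\omega$, and $S(U)$ misses $\{\theta,\theta^+\}$, then $S(U)$ misses $[\theta,\theta^{+\delta})$.
\end{lma}
\begin{proof}
Let $\lambda$ be the least element of $S(U)$ above $\theta$. It suffices to find a limit cardinal $\rho\in(\theta,\lambda]$ with $\cf(\rho)\in S(U)$, since then $\cf(\rho)\geq\delta$ and $\rho\geq\theta^{+\delta}$. If $\lambda$ is a limit cardinal, take $\rho=\lambda$. Otherwise $\lambda=\rho^+$, where $\rho>\theta$ and $\rho\notin S(U)$. By Fact \ref{facts}(d), $\rho$ is singular. As $S(U)$ misses $[\theta,\rho)$, the ultrafilter $U$ is not $(\nu,\rho^+)$-regular for any $\nu<\rho$. So $\cf(\rho)\in S(U)$.
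\end{proof}

The next lemma uses one ultrafilter to widen a gap in the spectrum of another. It is a variant of the usual argument for the tree property at a measurable cardinal.

\begin{lma}\label{thread}
Let $\nu<\theta$ be infinite cardinals with $\nu$ regular. Suppose $S(W)$ misses $[\nu,\max(\theta,2^\alpha)]$ for every cardinal $\alpha<\theta$. Suppose $U$ is $(\theta,\theta)$-regular and commutes with every pushforward of $W$ to a cardinal less than $\nu$. Then $S(W)$ misses $[\nu,2^\theta]$.
\end{lma}
\begin{proof}
Take $d:Y\to\beta<\nu$ as in Fact \ref{facts}(e), and let $D=d_*(W)$. Let $\langle s_x:x\in X\rangle$ witness that $U$ is $(\theta,\theta)$-regular. Fix $f:Y\to{}^\theta2$. For each $x$, the function $y\mapsto f(y)\res s_x$ has size less than $\nu$, so it agrees almost everywhere with $g_x\circ d$ for some $g_x:\beta\to{}^{s_x}2$. Define $g:\beta\to{}^\theta2$ by letting $g(z)(\xi)$ be the value that $g_x(z)(\xi)$ takes for $U$-almost all $x$. We show that $f=g\circ d$ almost everywhere, so that $f$ has size less than $\nu$.

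If not, choose for almost every $y$ an ordinal less than $\theta$ at which $f(y)$ and $g(d(y))$ differ. This choice function has size less than $\nu$, so it has the form $e\circ d$ almost everywhere. Hence for every $x$,
\[\forall^Dz\ \bigl(e(z)\in s_x\rightarrow g_x(z)(e(z))\neq g(z)(e(z))\bigr).\]
Since $U$ commutes with $D$, there is a $z$ for which the implication holds for $U$-almost all $x$. This contradicts the definition of $g(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Suppose $U$ and $W$ commute and $U\times W$ is not an ultrafilter. Let $\theta$ be the least infinite cardinal such that both spectra meet $[\theta,2^\theta]$. By Fact \ref{facts}(b), one of the ultrafilters is countably complete, hence $\kappa$-complete. So $\kappa\leq2^\theta$, and therefore $\kappa\leq\theta$. Since $2^\theta<\theta^{+\kappa}$, Lemma \ref{gap} shows that the spectrum of this ultrafilter meets $\{\theta,\theta^+\}$. Say it is $U$, and let $\lambda$ be the least element of $S(U)\cap\{\theta,\theta^+\}$. By Fact \ref{facts}(d) and closure under cofinalities, either $\cf(\theta)\in S(U)$ or $U$ is $(\nu,\theta^+)$-regular for some $\nu<\theta$. In both cases $U$ is $(\theta,\theta)$-regular.

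By Fact \ref{facts}(b), $S(W)$ misses $\{\theta,\theta^+\}$. So $2^\theta\geq\theta^{+\omega}$ by Lemma \ref{gap}, and $\theta$ is not a strong limit. Choose an infinite cardinal $\rho<\theta$ with $2^\rho\geq\theta$. We can arrange that $2^\rho\geq\lambda$: if $\lambda=\theta^+$, then $\theta$ is singular, and it suffices by K\"onig's theorem to take $\rho\geq\cf(\theta)$.

For every cardinal $\alpha\in[\rho,\theta)$ we have $\lambda\in[\alpha,2^\alpha]$. By the minimality of $\theta$, $S(W)$ therefore misses $[\rho,2^\alpha]$ for all such $\alpha$. If $\rho$ is singular, then $S(W)\cap\rho$ is bounded in $\rho$. Otherwise the product of one function $Y\to\eta$ of size $\eta$ for each $\eta\in S(W)\cap\rho$ would have its size in $[\rho,2^\rho]$. So whether or not $\rho$ is singular, some regular $\nu\leq\rho$ satisfies the hypothesis of Lemma \ref{thread}. Thus $S(W)$ misses $[\theta,2^\theta]$, a contradiction.
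\end{proof}

\section{The counterexample}\label{sec:counter}
Fix the following objects.
\begin{itemize}
\item An infinite regular cardinal $\delta$, a measurable cardinal $\kappa>\delta$, a uniform ultrafilter $D$ on $\delta$, and a normal measure $E$ on $\kappa$.
\item Nondecreasing sequences $\langle\lambda_a:a<\delta\rangle$ and $\langle\mu_b:b<\kappa\rangle$ of measurable cardinals, with suprema $\lambda$ and $\mu$, such that $\kappa<\lambda_0$ and $\lambda<\mu_0$.
\item Ultrapower embeddings $i_a$ and $k_b$ by normal measures on $\lambda_a$ and $\mu_b$.
\end{itemize}
Note that $D$ and $E$ commute. For Theorem \ref{main} both sequences of measures will be constant. The general case is used in Section \ref{sec:collapse}. If $j:V\to M$ is elementary and $q\in j(\PP)$, then $q\Vdash\varphi$ refers to forcing with $j(\PP)$ over $M$.

\subsection{Shifts}
In this subsection $\PP$ is any preorder and $G\subseteq\PP$ is generic. All definitions and results also apply, with the same proofs, when the roles of $(\delta,D,\vec\imath,\lambda)$ and $(\kappa,E,\vec k,\mu)$ are exchanged.

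\begin{defn}
A \emph{shift along $\vec\imath$} is a sequence $\sigma\in V$ of maps $\sigma_a:\PP\to i_a(\PP)$, for $a<\delta$, such that:
\begin{enumerate}
\item[(S1)] $\sigma_a(p)\leq i_a(p)$ for all $p$ and $a$.
\item[(S2)] If $q\leq p$, then $\sigma_a(q)\leq\sigma_a(p)$ for all sufficiently large $a<\delta$.
\item[(S3)] If for each $a$ the set $\Delta_a\in i_a(V)$ is dense and open in $i_a(\PP)$, then densely many $p$ satisfy $\sigma_a(p)\in\Delta_a$ for all $a$.
\end{enumerate}
Let $\dot A$ be a name for a subset of $\lambda$. A condition $p$ \emph{accepts} $\dot A$ if
\[\forall^Da\quad\sigma_a(p)\Vdash\lambda_a\in i_a(\dot A).\]
In $V[G]$, let $\mathcal U(\sigma)$ be the set of all $\dot A^G$ such that some $p\in G$ accepts $\dot A$.
\end{defn}

\begin{lma}\label{ultra}
Let $\sigma$ be a shift along $\vec\imath$.
\begin{enumerate}
\item[(1)] $\mathcal U(\sigma)$ is an ultrafilter on $\lambda$, and for every name $\dot A$, we have $\dot A^G\in\mathcal U(\sigma)$ if and only if some $p\in G$ accepts $\dot A$.
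\item[(2)] If $D$ is $\delta$-complete, then so is $\mathcal U(\sigma)$.
\item[(3)] If $\PP$ adds no $\kappa$-sequences of ordinals, then every $A\in\mathcal U(\sigma)$ is unbounded in some $\lambda_a$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Since $D$ contains the final segments of $\delta$, (S2) shows that acceptance passes to stronger conditions. By (S1), a condition that accepts $\dot A$ and $\dot B$ and forces $\dot A\cap\dot B\subseteq\dot C$ also accepts $\dot C$. Every condition accepts $\check\lambda$ and none accepts $\check\emptyset$. So $\mathcal U(\sigma)$ is a proper filter, and the choice of name is irrelevant. Apply (S3) to the sets of conditions deciding ``$\lambda_a\in i_a(\dot A)$''. Since $D$ is an ultrafilter, densely many conditions accept $\dot A$ or its complement.

(2) Let $\dot f$ name a function from $\lambda$ to some $\eta<\delta$. By (S3), there is $p\in G$ such that each $\sigma_a(p)$ decides $i_a(\dot f)(\lambda_a)<\eta$. The value is the same for $D$-almost all $a$, so $\dot f^G$ is constant on a set in $\mathcal U(\sigma)$.

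(3) Suppose $A=\dot A^G$ is bounded in every $\lambda_a$. Then there are a sequence of ordinals $\xi_a<\lambda_a$ in $V$ and a condition $p\in G$ forcing $\dot A\cap\lambda_a\subseteq\xi_a$ for all $a$. Each $i_a(p)$ forces $\lambda_a\notin i_a(\dot A)$, so $p$ accepts the complement of $\dot A$.
\end{proof}

\begin{lma}\label{fubini}
Let $\sigma$ be a shift along $\vec\imath$, and let $\langle\tau^x:x<\lambda\rangle\in V$ be a sequence of shifts along $\vec k$. Put $\tau^{[a]}=i_a(\langle\tau^x:x<\lambda\rangle)(\lambda_a)$. For any name $\dot R$ for a subset of $\lambda\times\mu$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\forall^{\mathcal U(\sigma)}x\ \forall^{\mathcal U(\tau^x)}y\ \ (x,y)\in\dot R^G$.
\item[(2)] For some $p\in G$, $\ \forall^Da\,\forall^Eb\ \ \tau^{[a]}_b(\sigma_a(p))\Vdash(\lambda_a,\mu_b)\in i_a(k_b(\dot R))$.
\end{enumerate}
\end{lma}
\begin{proof}
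Let $\dot A$ name the set of $x$ whose row $\{y:(x,y)\in\dot R\}$ belongs to $\mathcal U(\tau^x)$. For $x<\lambda$, let $P_x$ be the set of conditions that accept this row with respect to $\tau^x$, and let $N_x$ be the set of those that accept its complement. These sets are open and their union is dense. Conditions in $P_x$ force $x\in\dot A$, and conditions in $N_x$ force $x\notin\dot A$.

Let $P^{[a]}$ and $N^{[a]}$ be the values at $\lambda_a$ of $i_a(\langle P_x:x<\lambda\rangle)$ and $i_a(\langle N_x:x<\lambda\rangle)$. By elementarity, conditions in $P^{[a]}$ force $\lambda_a\in i_a(\dot A)$, and conditions in $N^{[a]}$ force the negation. By (S3), some $p\in G$ has $\sigma_a(p)\in P^{[a]}\cup N^{[a]}$ for all $a$. Hence $\dot A^G\in\mathcal U(\sigma)$ if and only if some $p\in G$ satisfies $\forall^Da\ \sigma_a(p)\in P^{[a]}$.

Finally, $i_a$ fixes $E$, every $b<\kappa$, and every $\mu_b$. Moreover $i_a(k_b)(\lambda_a)=k_b(\lambda_a)=\lambda_a$ by Lemma \ref{kunen}. So by elementarity, $q\in P^{[a]}$ if and only if
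\[\forall^Eb\quad\tau_b^{[a]}(q)\Vdash(\lambda_a,\mu_b)\in i_a(k_b(\dot R)).\qedhere\]
\end{proof}

\begin{cor}\label{commute}
Let $\sigma$ and $\tau$ be shifts along $\vec\imath$ and $\vec k$ such that
\[i_a(\tau_b)\circ\sigma_a=k_b(\sigma_a)\circ\tau_b\]
for all $a$ and $b$. Then $\mathcal U(\sigma)$ and $\mathcal U(\tau)$ commute.
\end{cor}
\begin{proof}
Compute both tensor products by Lemma \ref{fubini}, using constant sequences of shifts. The two criteria agree, because $i_a\circ k_b=k_b\circ i_a$ and because $D$ and $E$ commute in $V$.
\end{proof}

\subsection{A reduced power of Cohen forcing}
Fix a cardinal $\Theta>\mu$ that is fixed by every $i_a$ and $k_b$. For $a<\delta$ and $b<\kappa$ let
\[N=\delta^{<\omega}\times\kappa^{<\omega},\qquad N_{a,b}=[a,\delta)^{<\omega}\times[b,\kappa)^{<\omega}.\]
Every $N_{a,b}$ contains the \emph{root} $(\emptyset,\emptyset)$.

\begin{defn}
Let $\QQ$ be the set of partial functions from $N\times\Theta$ to $2$ of cardinality at most $\kappa$, ordered by $\supseteq$. The preorder $\PP$ has the same conditions, with
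\[q\leq p\iff q\supseteq p\res(N_{a,b}\times\Theta)\text{ for some }a<\delta\text{ and }b<\kappa.\]
\end{defn}

Suppose $q\leq p$ is witnessed by $(a,b)$. The condition that agrees with $q$ on $N_{a,b}\times\Theta$ and with $p$ elsewhere contains $p$ and is equivalent to $q$ in $\PP$. So the identity is a projection from $\QQ$ to $\PP$, and every dense open subset of $\PP$ is dense in $\QQ$. Since $\QQ$ is $\kappa^+$-closed, $\PP$ adds no $\kappa$-sequences of ordinals. We always take the $\PP$-generic $G$ to be the one generated by a $\QQ$-generic $H$.

The ultrapowers are closed under $\kappa$-sequences, so $i_a(\PP)=k_b(\PP)=\PP$. The condition $i_a(p)$ is obtained by moving each coordinate $(s,t,\xi)$ of $p$ to $(s,t,i_a(\xi))$, and similarly for $k_b$. Our shifts fill in the remaining coordinates from one level higher in $N$. Define maps $u_a$ and $v_b$ from $N\times\Theta$ to itself by
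\begin{align*}
u_a(s,t,i_a(\xi))&=(s,t,\xi),& u_a(s,t,\eta)&=(a\cat s,t,\eta)\quad\text{if }\eta\notin i_a[\Theta],\\
v_b(s,t,k_b(\xi))&=(s,t,\xi),& v_b(s,t,\eta)&=(s,b\cat t,\eta)\quad\text{if }\eta\notin k_b[\Theta].
\end{align*}
Put $\sigma_a(p)=p\circ u_a$ and $\tau_b(p)=p\circ v_b$. These are conditions because $u_a$ and $v_b$ are at most two-to-one.

\begin{lma}\label{fusion}
The sequence $\sigma$ is a shift along $\vec\imath$, and $\tau$ is a shift along $\vec k$.
\end{lma}
\begin{proof}
We treat $\sigma$. The argument for $\tau$ is the same, with a recursion of length $\kappa$. We have $\sigma_a(p)\supseteq i_a(p)$, which gives (S1). If $a\geq a_0$, then $u_a$ maps $N_{a_0,b_0}\times\Theta$ into itself, which gives (S2).

For (S3), fix $p$ and dense open sets $\Delta_a$. We build a $\subseteq$-increasing sequence $\langle p_a:a\leq\delta\rangle$ with $p_0=p$, taking unions at limits. Given $p_a$, choose $r_a\in\Delta_a$ with $r_a\supseteq\sigma_a(p_a)$, and set
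\[p_{a+1}(s,t,\xi)=r_a(s,t,i_a(\xi)).\]
Here and below, an equation between values of partial functions allows both sides to be undefined. Note that $p_{a+1}\supseteq p_a$. Now define $q$ by
\[q(a\cat s,t,\eta)=r_a(s,t,\eta)\quad\text{whenever }\eta\notin i_a[\Theta],\]
and let $q$ agree with $p_\delta$ at all other coordinates. Then $|q|\leq\kappa$.

We first check that for each $c<\delta$,
\begin{equation}\label{tail}
q\supseteq p_c\res(N_{c,0}\times\Theta).
\end{equation}
This is clear at the coordinates where $q$ was copied from $p_\delta$. Any other relevant coordinate has the form $(a\cat s,t,\eta)$ with $a\geq c$ and $\eta\notin i_a[\Theta]$. If $p_c$ is defined there, then
\[p_c(a\cat s,t,\eta)=p_a(a\cat s,t,\eta)=\sigma_a(p_a)(s,t,\eta)=r_a(s,t,\eta)=q(a\cat s,t,\eta).\]
This proves \eqref{tail}. In particular $q\leq p$.

Next we check that $\sigma_a(q)\leq r_a$ for every $a$. Let $(s,t)\in N_{a+1,0}$. If $\eta\notin i_a[\Theta]$, then $\sigma_a(q)(s,t,\eta)=r_a(s,t,\eta)$ by the definition of $q$. If $r_a$ is defined at $(s,t,i_a(\xi))$, then \eqref{tail} with $c=a+1$ gives
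\[r_a(s,t,i_a(\xi))=p_{a+1}(s,t,\xi)=q(s,t,\xi)=\sigma_a(q)(s,t,i_a(\xi)).\]
So $\sigma_a(q)\leq r_a$, and $\sigma_a(q)\in\Delta_a$ because $\Delta_a$ is open.
\end{proof}

\begin{lma}\label{square}
For all $a$ and $b$, we have $i_a(\tau_b)=\tau_b$, $k_b(\sigma_a)=\sigma_a$, and $\tau_b\circ\sigma_a=\sigma_a\circ\tau_b$.
\end{lma}
\begin{proof}
Write $i=i_a$ and $k=k_b$. The first two equations hold because $i$ fixes $k\res\Theta$ and $k$ fixes $i\res\Theta$. For the same reason $k(i[\Theta])=i[\Theta]$, so $\xi\in i[\Theta]$ if and only if $k(\xi)\in i[\Theta]$. Similarly $\xi\in k[\Theta]$ if and only if $i(\xi)\in k[\Theta]$. Using $i\circ k=k\circ i$, we see that $u_a\circ v_b$ and $v_b\circ u_a$ both send $(s,t,\eta)$ to
\[
\begin{cases}
(a\cat s,b\cat t,\eta)&\text{if }\eta\notin i[\Theta]\cup k[\Theta],\\
(s,b\cat t,\xi)&\text{if }\eta=i(\xi)\notin k[\Theta],\\
(a\cat s,t,\xi)&\text{if }\eta=k(\xi)\notin i[\Theta],\\
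(s,t,\xi)&\text{if }\eta=i(k(\xi)).
\end{cases}
\]
These cases are exhaustive.
\end{proof}

The conditions in $G$ cohere at the root, where they determine a function $g:\Theta\to2$ with $g(\xi)=(\bigcup H)(\emptyset,\emptyset,\xi)$. Writing $\langle x,y\rangle$ for G\"odel pairing, let
\[R_0=\{(x,y)\in\lambda\times\mu:g(\langle x,y\rangle)=1\}\in V[G].\]
The next lemma is the usual failure of polarized partition relations in a Cohen extension. We allow a larger ground model for use in Section \ref{sec:collapse}.

\begin{lma}\label{rectangle}
Let $V'$ be $V$ or a generic extension with the same $\kappa$-sequences of ordinals. Suppose $H$ is $\QQ$-generic over $V'$ and each $\mu_b$ is regular in $V'[H]$. In $V'[H]$, let $A\subseteq\lambda$ be unbounded in some $\lambda_a$, and let $B\subseteq\mu$ be unbounded in some $\mu_b$. Then $A\times B$ meets both $R_0$ and its complement.
\end{lma}
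\begin{proof}
In $V'$ the forcing $\QQ$ is $(2^\kappa)^+$-cc, and $2^\kappa\leq|\lambda|$. So $A\in V'[H\res I]$ for some set $I\in V'$ of at most $|\lambda|$ coordinates. Since $|B|\geq\mu_b>\lambda$, there is $y\in B$ such that no coordinate $(\emptyset,\emptyset,\langle x,y\rangle)$ lies in $I$. The function $x\mapsto g(\langle x,y\rangle)$ is then generic over $V'[H\res I]$ for the forcing of partial functions $\lambda\to2$ of cardinality at most $\kappa$. As $\cf(\lambda_a)>\kappa$ in that model, $|A|>\kappa$. By density, the function takes both values on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\kappa<\lambda<\mu$ be measurable. Take constant sequences $i_a=i$ and $k_b=k$, and let $\Theta=(2^\mu)^+$. Let $\delta=\omega$ and let $D$ be any nonprincipal ultrafilter on $\omega$. Given a fourth measurable cardinal below $\kappa$, take $\delta$ to be that cardinal and $D$ to be a normal measure instead.

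In $V[G]$ let $U=\mathcal U(\sigma)$ and $W=\mathcal U(\tau)$. They commute by Corollary \ref{commute} and Lemmas \ref{fusion} and \ref{square}. The chain condition of $\QQ$ keeps $\mu$ regular. So by Lemmas \ref{ultra}(3) and \ref{rectangle}, neither $R_0$ nor its complement belongs to $U\times W$. If $\delta$ is measurable, both ultrafilters are countably complete by Lemma \ref{ultra}(2).
\end{proof}

\subsection{The internal relation}
We stay in the model just constructed and obtain $U'$ by modifying the shift $\sigma$. For a constructible set $F\subseteq\Theta$, let $\varphi_F$ be the automorphism of $\PP$ that flips the values of a condition at the coordinates $(\emptyset,\emptyset,\xi)$ with $\xi\in F$.

If $F$ is disjoint from $i[\Theta]$, then $\varphi_F$ fixes every $i(p)$. It follows that $\varphi_F\sigma=\langle\varphi_F\circ\sigma_a:a<\delta\rangle$ is again a shift along $\vec\imath$. Likewise $\varphi_F\tau$ is a shift along $\vec k$ if $F$ is disjoint from $k[\Theta]$. The only coordinate that $v_b$ sends to $(\emptyset,\emptyset,\xi)$ is $(\emptyset,\emptyset,k(\xi))$, so
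\begin{equation}\label{flip}
\tau_b\circ\varphi_F=\varphi_F\circ\tau_b\quad\text{whenever }F\subseteq\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $y\leq k(\mu)$ and $x\leq\lambda$ let
\[F_y=\{\langle\lambda,\xi\rangle:\xi<y\},\qquad J_x=\{\langle x,\xi\rangle:\mu\leq\xi<k(\mu)\}.\]
Each $F_y$ is disjoint from $i[\Theta]$, and each $J_x$ is disjoint from $k[\Theta]$. Also $F_\mu\subseteq\mu$, and $F_{k(\mu)}$ is the disjoint union of $F_\mu$ and $J_\lambda$. Define
\[U_y=\mathcal U(\varphi_{F_y}\sigma)\ \ (y<\mu),\qquad U'=\mathcal U(\varphi_{F_\mu}\sigma),\qquad W_x=\mathcal U(\varphi_{J_x}\tau)\ \ (x<\lambda).\]
We have $k(F_\mu)=F_{k(\mu)}$ and $k(\langle F_y:y<\mu\rangle)(\mu)=F_\mu$. Since $i$ fixes $\mu$ and $k(\mu)$, we also have $i(\langle J_x:x<\lambda\rangle)(\lambda)=J_\lambda$.

Write $\psi_{ab}=\tau_b\circ\sigma_a=\sigma_a\circ\tau_b$. By Lemma \ref{fubini}, each pair of quantifiers in the table below holds of $\dot R^G$ exactly when some $p\in G$ satisfies
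\[\forall^Da\,\forall^Eb\quad\chi_{ab}(p)\Vdash(\lambda,\mu)\in i(k(\dot R))\]
for the indicated maps $\chi_{ab}$. The first and last rows use \eqref{flip}.
\[
\begin{array}{c|l}
\text{quantifiers}&\chi_{ab}\\\hline
\forall^{U'}x\,\forall^Wy&\tau_b\circ\varphi_{F_\mu}\circ\sigma_a=\varphi_{F_\mu}\circ\psi_{ab}\\
\forall^Wy\,\forall^{U_y}x&\varphi_{F_\mu}\circ\psi_{ab}\\
\forall^Wy\,\forall^{U'}x&\varphi_{F_{k(\mu)}}\circ\psi_{ab}\\
\forall^{U'}x\,\forall^{W_x}y&\varphi_{J_\lambda}\circ\tau_b\circ\varphi_{F_\mu}\circ\sigma_a=\varphi_{F_{k(\mu)}}\circ\psi_{ab}
\end{array}
\]
The first two rows show that $U'\I W$, and the last two show that $W\I U'$.

Now let $\dot R$ be the canonical name for $R_0$. A condition forces $(\lambda,\mu)\in i(k(\dot R))$ if and only if its value at $(\emptyset,\emptyset,\langle\lambda,\mu\rangle)$ is $1$, and it forces the negation if and only if that value is $0$. This coordinate is flipped by $\varphi_{F_{k(\mu)}}$ and not by $\varphi_{F_\mu}$. By the first and third rows, a set among $R_0$ and its complement belongs to $U'\ltimes W$ exactly when the other one belongs to $U'\rtimes W$. So $U'$ and $W$ do not commute. Lemma \ref{ultra}(2) applies to $U'$ as it did to $U$.
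\end{proof}

\section{Optimality}
\subsection{The size of the continuum function}\label{sec:collapse}
This subsection proves Theorem \ref{sharp} by combining $\PP$ with L\'evy collapses. Assume GCH, and let $\kappa$ be the least measurable cardinal. Let $\langle\nu_\beta:\beta<\kappa\rangle$ be an increasing sequence of measurable cardinals above $\kappa$, with supremum $\nu$. Let $j_\beta$ be the ultrapower by a normal measure on $\nu_\beta$. We use Section \ref{sec:counter} with
\[\delta=\omega,\qquad i_a=j_a,\qquad k_b=j_{\omega+b},\qquad\Theta=\nu^+.\]
Each $j_\beta$ fixes $\nu$, which is a strong limit of cofinality $\kappa$, and hence fixes $\Theta$.

Put $\rho_\beta=(\kappa\cup\sup_{\alpha<\beta}\nu_\alpha)^{++}$ and $\mathbb L_\beta=\mathrm{Col}(\rho_\beta,{<}\nu_\beta)$. Then $j_\beta(\mathbb L_\beta)=\mathbb L_\beta\times\mathbb T_\beta$, where $\mathbb T_\beta=\mathrm{Col}(\rho_\beta,[\nu_\beta,j_\beta(\nu_\beta)))$. The conditions of $\CC$ are the pairs
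\[w=(c,d)\in\prod_{\beta<\kappa}\mathbb L_\beta\times\prod_{\beta<\kappa}\mathbb T_\beta,\]
with full support. Write $\leq^*$ for the coordinatewise order, which is $\kappa^{++}$-closed. The forcing order is coarser. We set $(c',d')\leq(c,d)$ if $c'(\beta)\leq c(\beta)$ for all $\beta$, and there are $a<\omega$ and $b<\kappa$ such that $d'(\beta)\leq d(\beta)$ for all $\beta\notin a\cup[\omega,b)$. As before, the identity is a projection from $\leq^*$ to $\leq$. In particular, $\PP\times\CC$ adds no $\kappa$-sequences of ordinals.

Fix $\beta<\kappa$. Changing the single coordinate $d(\beta)$ yields an equivalent condition. Discarding that coordinate, we see that $\QQ\times\CC$ and $\PP\times\CC$ are projections of $\mathbb A_\beta\times\mathbb B_\beta$, where
\[\mathbb A_\beta=\QQ\times\prod_{\alpha\leq\beta}\mathbb L_\alpha\times\prod_{\alpha<\beta}\mathbb T_\alpha,\qquad\mathbb B_\beta=\prod_{\beta<\alpha<\kappa}(\mathbb L_\alpha\times\mathbb T_\alpha)\]
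are ordered coordinatewise. Here $\mathbb A_\beta$ is $\nu_\beta$-cc, $\mathbb B_\beta$ is $\nu_\beta^+$-closed, and $j_\beta(\mathbb A_\beta)=\mathbb A_\beta\times\mathbb T_\beta$.

Define $\pi_\beta:\CC\to j_\beta(\CC)$ as follows. To obtain $\pi_\beta(c,d)$ from $j_\beta(c,d)$, replace its coordinate $j_\beta(c)(\beta)=c(\beta)$ by $c(\beta)\cup d(\beta)\in j_\beta(\mathbb L_\beta)$. This map preserves $\leq^*$.

\begin{lma}\label{productshift}
The maps $\sigma_a\times\pi_a$ and $\tau_b\times\pi_{\omega+b}$ form shifts on $\PP\times\CC$ that satisfy the hypothesis of Corollary \ref{commute}.
\end{lma}
\begin{proof}
Conditions (S1) and (S2) are immediate from the definition of the order on $\CC$. For (S3) we first prove the following.

\smallskip
\noindent\emph{Claim. Let $\Delta\in j_\beta(V)$ be dense and open in $\PP\times j_\beta(\CC)$, and let $r\in\PP$ and $w=(c,d)\in\CC$. Then there are $r'\supseteq r$ and $w'\leq^*w$ with $(r',\pi_\beta(w'))\in\Delta$.}
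\smallskip

Regard $\Delta$ as a dense open subset of $j_\beta(\mathbb A_\beta\times\mathbb B_\beta)$. Write it as $j_\beta(\langle\Delta_x:x<\nu_\beta\rangle)(\nu_\beta)$, with each $\Delta_x$ dense and open. By the chain condition of $\mathbb A_\beta$ and the closure of $\mathbb B_\beta$, as in Easton's lemma, the $\mathbb B_\beta$-part of $w$ has an extension $u$ such that $\{v:(v,u)\in\Delta_x\}$ is dense in $\mathbb A_\beta$ for every $x$. So $\{v:(v,j_\beta(u))\in\Delta\}$ is dense in $\mathbb A_\beta\times\mathbb T_\beta$. Choose $v$ in this set below $(r,c\res(\beta+1),d\res\beta,d(\beta))$. The $\QQ$-part of $v$ is $r'$, and the rest of $v$ together with $u$ is $w'$. This proves the claim.

Now run the recursion of Lemma \ref{fusion} while also building a $\leq^*$-decreasing sequence of conditions $w_a$. At stage $a$, use the claim to choose $r_a\supseteq\sigma_a(p_a)$ and $w_{a+1}\leq^*w_a$ with $(r_a,\pi_a(w_{a+1}))\in\Delta_a$. Define $q$ as before, and let $w$ be a $\leq^*$-lower bound for the $w_a$. Then $(\sigma_a(q),\pi_a(w))\in\Delta_a$ for all $a$. The argument for the second shift is the same, taking $\leq^*$-lower bounds at limit stages.

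Finally, let $\alpha\neq\beta$. By Lemma \ref{kunen}, $j_\alpha(\pi_\beta)(\pi_\alpha(c,d))$ is obtained from $j_\alpha(j_\beta(c,d))$ by adjoining $j_\beta(d(\alpha))$ to coordinate $\alpha$ of its first component and $j_\alpha(d(\beta))$ to coordinate $\beta$. This description is symmetric in $\alpha$ and $\beta$. Together with Lemma \ref{square}, it gives the hypothesis of Corollary \ref{commute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Force with $\PP\times\CC$. By Easton's lemma for $\mathbb A_\beta\times\mathbb B_\beta$, each $\nu_\beta$ remains regular, even after forcing with $\QQ\times\CC$. Lemma \ref{productshift} and Corollary \ref{commute} give two commuting ultrafilters. Their Cartesian product does not measure $R_0$, by Lemma \ref{ultra}(3) and Lemma \ref{rectangle} with $V'$ the extension by $\CC$.

No $\kappa$-sequences are added, so $\kappa$ is still the least measurable cardinal and GCH holds up to and including $\kappa$. The cardinals between $\rho_\beta$ and $\nu_\beta$ are collapsed, so $\nu=\kappa^{+\kappa}$ in the extension. By Easton's lemma again, every subset of $\nu_\beta$ in the extension has an $\mathbb A_\beta$-name, and there are $\Theta$ nice names for such subsets. On the other hand, $g$ codes $\Theta$ distinct subsets of $\kappa^+$. Hence $2^\theta=|\Theta|$ whenever $\kappa^+\leq\theta<\nu$. Since $\cf(\nu)=\kappa$, K\"onig's theorem gives $|\Theta|>\nu$, so $\Theta=\kappa^{+\kappa+1}=\theta^{+\kappa+1}$ for these $\theta$. Also $2^\nu=(2^{<\nu})^\kappa=\Theta$. The forcing has cardinality $\Theta$, so GCH holds from $\Theta$ on.
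\end{proof}

\subsection{Consistency strength}
Suppose there is no inner model with four measurable cardinals. Then the core model $K$ exists and has at most three measurable cardinals, each with a unique normal measure in $K$. We use two standard theorems; see \cite{Mitchell}, and \cite{Schindler,Cox} for more general versions.
\begin{enumerate}
\item[(K1)] If $j:V\to M$ is the ultrapower by a countably complete ultrafilter, then $j\res K:K\to K^M$ is the embedding of a linear iteration of $K$ by normal measures with increasing critical points.
\item[(K2)] If $\gamma>\omega_2$ is regular in $K$ and has countable cofinality, then $\gamma$ is measurable in $K$.
\end{enumerate}

\begin{lma}\label{core}
Suppose there is no inner model with four measurable cardinals. If $U$ is a countably complete ultrafilter, then every element of $S(U)$ is measurable in $K$.
\end{lma}
\begin{proof}
Let $j:V\to M$ be the ultrapower by $U$. We first show that the iteration in (K1) is finite. Otherwise, let $\gamma$ be the supremum of its first $\omega$ critical points $\kappa_n$. There are only finitely many measurable cardinals and the critical points increase. So for some $m$, the steps from $m$ to $\omega$ use successive images of a single measure. Thus $\gamma$ is the image of $\kappa_m$ at stage $\omega$, it is regular in $K^M$, and the range of $j$ misses $[\kappa_m,\gamma)$.

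Since $M$ is closed under $\omega$-sequences, $\gamma$ has countable cofinality in $M$. By (K2) in $M$, it is measurable in $K^M$. There are finitely many such cardinals, so $\gamma=j(\bar\gamma)$ for some $\bar\gamma$, and $\cf(\bar\gamma)=\omega$ by elementarity. Then $j[\bar\gamma]$ is cofinal in $\gamma$, a contradiction.

So $j\res K$ is the ultrapower of $K$ by a finite tensor product of its normal measures, on cardinals $\nu_1\leq\dots\leq\nu_r$. Let $\theta$ be an infinite cardinal different from all of these, and let $f:X\to\theta$. The ordinal $[f]_U$ is represented in this ultrapower of $K$ by some $h:\nu_1\times\dots\times\nu_r\to\theta$ in $K$. The measures on cardinals above $\theta$ are $\theta^+$-complete in $K$, so we may assume that $h$ depends only on the coordinates with $\nu_n<\theta$. Then the range $s$ of $h$ has cardinality less than $\theta$, and $[f]_U\in j(s)$. Thus $f$ has size less than $\theta$, and $\theta\notin S(U)$.
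\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Theorem \ref{main} shows that (2) and (3) are consistent relative to (1). Conversely, each of (2) and (3) provides countably complete, mutually internal ultrafilters $U$ and $W$ such that $U\times W$ is not an ultrafilter. Both are nonprincipal.

Suppose there is no inner model with four measurable cardinals. By Fact \ref{facts}(c) and Lemma \ref{core}, the two spectra are disjoint and have at most three elements in all. So we may assume that $S(U)=\{\theta\}$. Then $\theta$ is measurable, and $U$ is a $\theta$-complete ultrafilter concentrating on a set of cardinality $\theta$. The set $S(W)$ is finite and omits $\theta$. So Lemma \ref{thread} applies with any regular $\nu<\theta$ above $S(W)\cap\theta$, and $S(W)$ misses $[\theta,2^\theta]$. Since $\theta$ is a strong limit, this is the only interval of the form $[\alpha,2^\alpha]$ that meets $S(U)$. By Fact \ref{facts}(a), $U\times W$ is an ultrafilter, a contradiction.
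\end{proof}

\end{document}
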